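\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Moduli of bundles: a short proof]{Moduli of bundles over rational
surfaces and elliptic curves: a short proof in the non-simply laced cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simply connected, non-simply laced group $G$, Leung and Zhang identified
the moduli space of flat $G$-bundles over an elliptic curve $\Sigma$ with a
moduli space of rational surfaces on which $\Sigma$ is anti-canonical. We give
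a short proof. It does not assume the simply laced case, and it replaces a
computer check in type $F_4$ by a reflection argument. We also correct a
normalization in types $B_n$ and $G_2$, and show that the correction is needed.
\end{abstract}

\maketitle

\section{Introduction}

Del Pezzo surfaces of degree $9-n$ through a fixed elliptic curve $\Sigma$ have
the same moduli as flat $E_n$-bundles over $\Sigma$
\cite{Donagi}\cite{FMW1}\cite{FM}. Leung and Zhang carried this over to all
simply laced groups in \cite{LZ1}. In \cite{LZ2} they reached the remaining
groups by imposing linear conditions on the blown-up points. We give a short
proof of the main theorem of \cite{LZ2}, whose terms are defined below.

\begin{theorem}\label{main}
Let $\Sigma$ be a complex elliptic curve with identity $0$, and let $G$ be the
compact simply connected group of type $B_n$, $C_n$ $(n\geq2)$, $G_2$ or $F_4$.
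Write $\calM^G_\Sigma$ for the moduli space of flat $G$-bundles over $\Sigma$,
$\calS(\Sigma,G)$ for that of $G$-surfaces $(S,\Sigma)$, and
$\overline{\calS(\Sigma,G)}$ for that of all pairs $(S,\Sigma)$ which admit a
$G$-configuration.

(i) Restriction of line bundles to $\Sigma$ embeds $\calS(\Sigma,G)$ in
$\calM^G_\Sigma$ as a dense open subset.

(ii) The embedding extends to an isomorphism
$\overline{\calS(\Sigma,G)}\cong\calM^G_\Sigma$. In particular
$\overline{\calS(\Sigma,G)}$ is a projective compactification of
$\calS(\Sigma,G)$.
\end{theorem}

The proof in \cite{LZ2} realizes $G$ as the fixed group of an automorphism of a
simply laced group $G'$, and applies the main theorem of \cite{LZ1} to $G'$.
For each type it then finds the components of a fixed locus, determines the
Weyl group action on exceptional systems, and solves a linear system. Xu and
Zhang \cite{XZ} later approached the problem through a simply laced subgroup of
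$G$. Here none of these steps is needed. The pairs with a $G$-configuration are
explicit blow-ups $S_u$, indexed by the points $u$ of $\Sigma$ tensored with
the coroot lattice of $G$, and we check directly that
\[
S_u\cong S_v\iff v\in W(G')\,u\iff v\in W(G)\,u .
\]

Several of the ideas are known. The period on the whole Picard lattice, and
Lemma~\ref{lattice}(i) with its proof, follow the treatment of $E_n$ by
Friedman and Morgan \cite[Lemma 1.1 and \S4]{FM}; see also
\cite[Proposition 15]{HH} for $D_n$. The first equivalence above is a Torelli
statement of a familiar kind \cite{Looijenga}\cite[Theorem 1.13]{FG}, and
proving it one simple reflection at a time is classical \cite{Harbourne}.
Lemma~\ref{lattice}(ii) is the usual folding of a root system \cite{Steinberg}.
The second equivalence is \cite[Lemma 3]{LZ2}. For $F_4$ it is checked there by
computer, with a remark that the geometry of the $27$ lines would allow a check
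by hand. Our argument for it uses a triangle of lines singled out in that
paper, and covers $B_n$ at the same time. Its analogue with $\bbC^*$ in place
of $\Sigma$ follows from \cite[Theorem 3.1]{BK}. We prove all the lemmas that
we use.

One point in the statement needs care. In \cite{LZ2} the equivalence relation
on pairs is left implicit, $\Sigma$ lies in $\bbP^2$ with $0$ as a flex, and
the negative section of $\bbF_1$ passes through $0$. Except in type $C_n$, the
Weyl group does not preserve this position. We keep the conditions of
\cite{LZ2} on the blown-up points, but place $\Sigma$ so that its normal bundle
is a multiple of $(0)$, as in \cite{FM}. This changes nothing for $C_n$, and is
a translation of $\Sigma$ for $F_4$. For $B_n$ and $G_2$ it is a correction:
with the original position, the theorem is false for isomorphism classes of
pairs. Section~\ref{end} proves these assertions and shows what holds for the
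original surfaces. It is not used in the proof of Theorem~\ref{main}.

\medskip

A \emph{pair} $(S,\Sigma)$ is a smooth rational surface with an embedding of
$\Sigma$ as an anti-canonical curve. Its \emph{period} is the homomorphism
$u:\Pic(S)\to\Sigma$ sending $D$ to the sum of the divisor $D|_\Sigma$ in the
group law. A \emph{marking} presents $S$ as the successive blow-up of $\bbP^2$
(for $F_4$) or of $\bbF_1$ (otherwise) at points $x_1,\dots,x_m$ of $\Sigma$.
At each step $\Sigma$ is replaced by its strict transform, so the points may
coincide. We regard $\bbF_1$ as the blow-up of $\bbP^2$ at a further point
$x_0\in\Sigma$.

A marking identifies $\Pic(S)$ with the unimodular lattice $L$ whose basis is
the line class $h$ and the exceptional classes $l_i$, and $u(l_i)=x_i$. Over
$\bbF_1$ we write $s=l_0$ and $f=h-l_0$, so that the canonical class is
$K=-2s-3f+l_1+\dots+l_m$.

As in \cite{LZ2}, the surfaces for $B_n$ and $G_2$ come with the fibration
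class $f$, and those for $C_n$ with $f$ and the section class $s$. Let
$N\subset L$ be spanned by $K$ and these classes, so $N=\bbZ K$ for $F_4$. An
\emph{isomorphism} of pairs preserves these classes and is the identity on
$\Sigma$. A \emph{$G$-configuration} is a marking that satisfies (a) and (b)
below. Condition (a) is that of \cite{LZ2}, and (b) places $\Sigma$ so that
$u(N)=0$. A \emph{$G$-surface} is a pair with a $G$-configuration in general
position.

\subsection{$B_n$-configurations, from $G'=D_{n+1}$}
Here $m=n+1$, and
\[
\text{(a) } x_1=0;\qquad \text{(b) } u(f)=0,\quad 2u(s)=x_1+\dots+x_{n+1}.
\]
General position means that all the classes $l_i$ and $f-l_i$ $(i\geq1)$ are
irreducible curves, that is, $x_i\neq\pm x_j$ for $1\leq i<j$.

\subsection{$C_n$-configurations, from $G'=A_{2n-1}$}
Here $m=2n$, and
\[
\text{(a) } x_i+x_{2n+1-i}=0\quad(1\leq i\leq n);\qquad
\text{(b) } u(f)=u(s)=0.
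\]
General position means that $x_1,\dots,x_{2n}$ are distinct.

\subsection{$G_2$-configurations, from $G'=D_4$}
Here $m=4$, and
\[
\text{(a) } x_1=0,\quad x_4=x_2+x_3;\qquad
\text{(b) } u(f)=0,\quad u(s)=x_4.
\]
General position means that $0,\pm x_2,\pm x_3,\pm x_4$ are distinct.

\subsection{$F_4$-configurations, from $G'=E_6$}
Here $m=6$, and
\[
\text{(a) } x_1+x_6=x_2+x_5=x_3+x_4;\qquad \text{(b) } u(h)=x_1+x_6.
\]
General position means that the six points are distinct, that no three are
collinear, and that they do not lie on a conic.

\medskip

Moduli spaces of pairs are coarse moduli spaces. A \emph{family} over a reduced
complex space $B$ is one obtained, locally on $B$, from
$\Sigma\times B\subset\bbP^2\times B$ by blowing up sections of
$\Sigma\times B$, so as to give a $G$-configuration on each fiber.

We write $\Lambda_c(G)$ for the coroot lattice and $W(G)$ for the Weyl group.
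The only fact about bundles that we use is the standard description
\cite[\S2]{FMW2}, which is also the starting point of \cite{LZ2}:
\begin{equation}\label{flat}
\calM^G_\Sigma=(\Lambda_c(G)\otimes\Sigma)/W(G).
\end{equation}

\section{Reductions to simply laced lattices}

Put $\alpha_i=l_i-l_{i+1}$ for $1\leq i<m$. Put also $\alpha_0=f-l_1-l_2$ for
$B_n$ and $G_2$, and $\alpha_0=h-l_1-l_2-l_3$ for $F_4$. These classes are a
basis of $P=N^\perp$: after subtracting a multiple of $\alpha_0$ when it is
present, an element of $P$ is a combination of $l_1,\dots,l_m$ with coefficient
sum zero. Their Dynkin diagram is that of $G'$. So $P$ is the negative definite
root lattice of $G'$, and its roots are its vectors of square $-2$. The
reflections $r_\alpha(D)=D+(D\cdot\alpha)\alpha$ in the $\alpha_i$ generate
$W'=W(G')$, which acts on $L$ and fixes $N$ pointwise.

Let $\rho$ be the diagram automorphism that exchanges $\alpha_0,\alpha_1$ for
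$B_n$, permutes $\alpha_0,\alpha_1,\alpha_3$ cyclically for $G_2$, and reverses
the chain $\alpha_1,\dots,\alpha_{m-1}$ for $C_n$ and $F_4$. Its fixed lattice
$\Lambda\subset P$ has as a basis the sums $\beta_J=\sum_{\alpha\in J}\alpha$
over the $\rho$-orbits $J$ of simple roots. The sum $\delta$ of the positive
roots lies in $\Lambda$ and in the interior of the fundamental chamber of $W'$.

Let $W\subset W'$ be the stabilizer of $\Lambda$. Using the intersection form,
we put
\[
A=\Lambda\otimes\Sigma\ \subset\ L\otimes\Sigma=\Hom(L,\Sigma).
\]

\begin{lemma}\label{lattice}
(i) Every isometry of $L$ that fixes $N$ pointwise lies in $W'$.

(ii) $\Lambda=\Lambda_c(G)$ and $W=W(G)$.

(iii) A marking is a $G$-configuration if and only if its period lies in $A$.
\end{lemma}

\begin{proof}
(i) Such an isometry $g$ preserves $P$. Composing with an element of $W'$, we
may assume that it permutes the simple roots. For $D\in L$ the class $gD-D$ is
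orthogonal to $N$, so it lies in $P$. The map $L\to P^*$ is onto because $L$ is
unimodular and $P$ is primitive. Hence $g$ acts trivially on $P^*/P$. No
nontrivial diagram automorphism does so \cite[Plates I, IV, V]{Bourbaki}. Thus
$g$ is the identity on $P\oplus N$, which has finite index in $L$.

(ii) The roots in an orbit $J$ are orthogonal, so
$w_J=\prod_{\alpha\in J}r_\alpha$ acts on $\Lambda$ as the reflection in
$\beta_J$. For $G=B_n,C_n,G_2,F_4$, the $\beta_J$ are simple roots of type
$C_n,B_n,G_2,F_4$ respectively. So they are the simple coroots of $G$.

Given $w\in W$, some product $w_0$ of the $w_J$ moves $w\delta$ into the closed
chamber defined by the $\beta_J$. That chamber lies in the closed fundamental
chamber of $W'$, since $D\cdot\beta_J=|J|\,D\cdot\alpha$ for $D\in\Lambda$ and
$\alpha\in J$. Hence $w_0w=1$, and the $w_J$ generate $W$. The action on
$\Lambda$ is faithful because $\delta\in\Lambda$.

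(iii) Conditions (a) and (b) say that $u$ vanishes on the following sublattice
$M$, which contains $N$.
\[
\begin{array}{c|l|l}
G&\text{generators of }M&\text{basis of }L/M\\ \hline
B_n&K,\ f,\ l_1&s,\ l_2,\dots,l_n\\
C_n&f,\ s,\ l_i+l_{2n+1-i}\ \ (1\leq i\leq n)&l_1,\dots,l_n\\
G_2&f,\ l_1,\ h-l_2-l_3,\ h-l_1-l_4&l_2,\ l_3\\
F_4&h-l_1-l_6,\ h-l_2-l_5,\ h-l_3-l_4&h,\ l_1,\ l_2,\ l_3
\end{array}
\]
Each $\beta_J$ is orthogonal to the listed generators. The lattices
$\Lambda\subset M^\perp$ are primitive and of equal rank, so they coincide.
Since $L/M$ is free, $\Hom(L/M,\Sigma)=M^\perp\otimes\Sigma=A$.
\end{proof}

In particular, $W$ is also the stabilizer of $M$ in $W'$.

\begin{lemma}\label{fusion}
If $u,v\in A$ and $v=u\circ w$ for some $w\in W'$, then $w$ can be chosen in
$W$.
\end{lemma}

\begin{proof}
\emph{Types $B_n$ and $F_4$.} Let
\[
Z=\{l_1,\ f-l_1\}\qquad\text{or}\qquad
Z=\{h-l_1-l_6,\ h-l_2-l_5,\ h-l_3-l_4\},
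\]
respectively, so that $N$ and $Z$ span $M$. The elements of $Z$ have square
$-1$ and pairwise products $1$. They all have the same intersection numbers
with $N$, and their sum, $f$ or $-K$, lies in $N$. The set $wZ$ has the same
properties and the same sum, and $u$ vanishes on both $Z$ and $wZ$.

Choose $w$ with $v=u\circ w$ so that $Z\cap wZ$ is as large as possible, and
suppose that there is a class $e\in Z\setminus wZ$. For each $e'\in wZ$, the
difference $e-e'$ is a nonzero element of the even negative definite lattice
$P$. As $(e-e')^2=-2-2\,e\cdot e'$, we get $e\cdot e'\geq0$. On the other hand,
\[
\sum_{e'\in wZ}e\cdot e'=\sum_{z\in Z}e\cdot z=|Z|-2 .
\]
So $e\cdot e'=0$ for some $e'\in wZ$, and this $e'$ is not in $Z$. Then
$\alpha=e-e'$ is a root with $u(\alpha)=0$, so $u\circ r_\alpha=u$. The
reflection $r_\alpha$ exchanges $e$ and $e'$. It fixes every $z\in Z\cap wZ$,
because $z\cdot e=z\cdot e'=1$. Thus $r_\alpha w$ is a better choice than $w$,
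a contradiction. Hence $wZ=Z$, so $wM=M$ and $w\in W$.

\emph{Types $C_n$ and $G_2$.} Here a point of $A$ is determined by
$x_1,\dots,x_m$. For $C_n$, the group $W'$ permutes the $x_i$, so $u$ and $v$
give the same multiset $\{\pm x_1,\dots,\pm x_n\}$. Removing one opposite pair
at a time shows that their tuples $(x_1,\dots,x_n)$ agree up to order and
signs. All such changes are made by permutations of the $l_i$ that preserve
$M$.

For $G_2$, record $u$ by the triple $(a,b,c)=(x_2,x_3,-x_4)$, whose sum is
zero. The group $W'$ permutes the pairs $\{l_i,f-l_i\}$, so the triple of $v$
is $(\pm a,\pm b,\pm c)$ up to order. Two of the three signs agree, and since
the sum is zero the third can be taken to agree with them. The two generators
$w_J$ send $(a,b,c)$ to $(b,a,c)$ and to $-(a,c,b)$. So $W$ contains all
permutations and the overall change of sign.
\end{proof}

\section{Flat $G$ bundles and rational surfaces}

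\subsection{Marked pairs}
Given any $u\in\Hom(L,\Sigma)$, embed $\Sigma$ in $\bbP^2$ by the linear system
$|2(0)+(u(h))|$ and blow up the points $u(l_i)$ in order. This gives a marked
pair $S_u$ with period $u$. Every marked pair with period $u$ is isomorphic to
$S_u$, because a plane cubic is embedded by a complete linear system.

\begin{lemma}\label{torelli}
Let $u,v\in\Hom(L,\Sigma)$. The pairs $S_u$ and $S_v$, with their markings
forgotten, are isomorphic if and only if $v=u\circ w$ for some $w\in W'$.
\end{lemma}

\begin{proof}
An isomorphism induces an isometry $w$ of $L$ that fixes $N$ pointwise and
satisfies $v=u\circ w$. By Lemma~\ref{lattice}(i), $w\in W'$.

For the converse we may assume that $w=r_\alpha$ with $\alpha$ simple. If
$u(\alpha)=0$, then $v=u$ and there is nothing to prove. If $u(\alpha)\neq0$,
it is enough to find a second marking of $S_u$ with classes $wh$ and $wl_i$,
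since its period is $u\circ w$. For $\alpha=l_i-l_{i+1}$, the points $x_i$ and
$x_{i+1}$ are distinct, and we blow them up in the opposite order.

For $\alpha=\alpha_0$ we perform a quadratic transformation. Write
$\alpha=h-e_1-e_2-e_3$, where $e_1,e_2,e_3$ are the first three exceptional
classes over $\bbP^2$, and put $p_i=u(e_i)$. The later blow-ups play no role.
Blowing up $p_1$ gives a $\bbP^1$-bundle with fiber class $h-e_1$. Blowing up
$p_2$ turns the fiber through it into a $(-1)$-curve of class
$h-e_1-e_2=we_3$. This curve meets $\Sigma$ only at $p_3+u(\alpha)\neq p_3$. So
we may contract it before blowing up $p_3$, and we again have a
$\bbP^1$-bundle. Blowing up $p_3$ turns the fiber through it into a
$(-1)$-curve of class $h-e_1-e_3=we_2$, which we contract as well.

The result is a Hirzebruch surface $\bbF_k$. A $(-1)$-curve meets $\Sigma$ once
and transversally, so $\Sigma$ is still smooth and anti-canonical. Its
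intersection number with the negative section is therefore $2-k\geq0$. The
class $we_1$ has square $-1$, so $k$ is odd. Hence $k=1$, and $we_1$, having
degree one on $\Sigma$, is the negative section. Contracting it gives $\bbP^2$,
with line class $wh$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Lemma~\ref{lattice}(iii), the pairs with a $G$-configuration are the $S_u$
with $u\in A$. By Lemmas~\ref{torelli} and~\ref{fusion}, two of them are
isomorphic exactly when their periods lie in one $W$-orbit. So the period is a
bijection from isomorphism classes onto the projective variety $A/W$, which is
$\calM^G_\Sigma$ by Lemma~\ref{lattice}(ii) and \eqref{flat}.

This bijection makes $A/W$ the coarse moduli space. In a family over $B$, a
local choice of configuration gives a holomorphic map to $A$: the $u(l_i)$ are
the blown-up sections, and $u(h)$ classifies the restriction of
$\calO_{\bbP^2}(1)$ to $\Sigma\times B$. Modulo $W$ these maps depend only on
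the fibers, so they glue to a map $B\to A/W$. Conversely, the $S_u$ form a
family over $A$. To construct it, embed $\Sigma\times A$ in a $\bbP^2$-bundle
by the relative system $|2(0)+(u(h))|$ and blow up the sections $u(l_i)$. Any
natural assignment of maps $B\to Q$ to families thus gives a $W$-invariant map
$A\to Q$, and so factors uniquely through $A/W$. This proves (ii).

In each type, general position says that $u$ is nonzero on all roots of $P$
and, for $G_2$, also on $2(l_i-l_1)$ for $i=2,3,4$. This defines a Zariski open
subset of the irreducible variety $A$. It contains $\delta\otimes t$ for any
$t\in\Sigma$ of infinite order, because $\delta$ is orthogonal to no root. Its
image $\calS(\Sigma,G)$ in the finite quotient $A/W$ is therefore open and
dense. This proves (i). \qed

\medskip
\noindent{\bf Remark.} The proof of (i) applies to any notion of general
position that is a nonempty Zariski open condition on $A$.

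\medskip
\noindent{\bf Remark.} The flat bundle attached to $S$ is the restriction of a
bundle on $S$. Indeed, $L/M$ is the weight lattice of $G$. Since $M$ contains a
class of degree one on $\Sigma$, the map $K^\perp\to L/M$ is onto. A splitting
$L/M\to K^\perp\subset\Pic(S)$ defines a bundle on $S$ under the complex
maximal torus, whose restriction to $\Sigma$ is $u$. Extending the structure
group gives a $G_\bbC$-bundle on $S$, and with it a Lie algebra bundle.

\section{Conclusion}\label{end}

It remains to compare our normalization with the original one. For
$x=(x_1,\dots,x_m)$ satisfying (a), let $Y(x)$ be the marked pair with
$u(h)=0$ and, over $\bbF_1$, $u(s)=0$. These are the surfaces of \cite{LZ2}.
For $C_n$ they are exactly ours. For the other types we have the following.

\begin{proposition}\label{compare}
(i) For $F_4$, Theorem~\ref{main} holds for the $Y(x)$ if isomorphisms may act
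on $\Sigma$ by translations.

(ii) For $B_n$ and $G_2$, fix $c\in\Sigma$ and replace $u(s)$ by $u(s)-c$ in
(b). Then Theorem~\ref{main} holds for every $c$, and each $Y(x)$ occurs for
some $c$.

(iii) For $B_n$ and $G_2$, the moduli space of the pairs $Y(x)$ is not
$\calM^G_\Sigma$. Even if isomorphisms may act on $\Sigma$ by arbitrary
automorphisms, a general $x$ has a Weyl conjugate $x'$ with
$Y(x')\not\cong Y(x)$.

(iv) Identify instead $Y(x)$ with $Y(x')$ whenever $x$ and $x'$ agree up to
order and signs. For $G_2$ the classes form $\calM^G_\Sigma$. For $B_n$ they
form $\bbP^n$, and $\calM^G_\Sigma$ is the fourfold cover obtained by also
choosing $t\in\Sigma$ with $2t=\sum x_i$.
\end{proposition}

\begin{proof}
Write $\sim$ for $W'$-conjugacy, and recall that $-1\in W(G)$.

(i) Translation by $t$ adds to the period the $W'$-invariant homomorphism
$\tau(D)=-(K\cdot D)\,t$, and preserves (a). Taking $t=x_1+x_6$ makes $Y(x)$
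satisfy (b), and taking $3t=-u(h)$ turns any $S_u$ with $u\in A$ into some
$Y(x)$. It remains to see that translations create no new identifications. Let
$u,v\in A$ with $v\sim u+\tau$. Evaluating on $K$ gives $3\tau=0$. Also
\[
u+\tau\sim v\sim -v\sim -u-\tau\sim u-\tau .
\]
Adding $\tau$ to both ends gives $u-\tau=u+2\tau\sim u$, so $v\sim u$.

(ii) The new conditions translate $A$ by the $W'$-invariant homomorphism
$D\mapsto(D\cdot f)\,c$, which leaves the $x_i$ unchanged. Since
Lemma~\ref{torelli} holds for all periods, the same proof applies. The pair
$Y(x)$ occurs when $2c=-\sum x_i$ for $B_n$, and when $c=-x_4$ for $G_2$.

(iii) On $Y(x)$ we have $u(K)=\sum x_i$. This isomorphism invariant gives a
nonconstant morphism from the moduli space to $\Sigma$. But every morphism
$A/W\to\Sigma$ is constant, since it lifts to a translate of a homomorphism
$A\to\Sigma$ that is invariant under $-1$.

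For the second assertion, let $x'$ be $x$ with the sign of $x_2$ changed for
$B_n$, and let $x'=(0,-x_2,x_4,x_3)$ for $G_2$. In both cases
$(\sum x_i,\sum x_i')$ ranges over all of $\Sigma^2$. Only finitely many
automorphisms of $\Sigma$ preserve $f|_\Sigma=2(0)$. So if $Y(x)\cong Y(x')$,
this point lies on a fixed finite union of curves in $\Sigma^2$.

(iv) For $G_2$, the tuple $x$ determines a point of $A$, and the proof of
Lemma~\ref{fusion} used only that the tuples agree up to order and signs. For
$B_n$, the classes form $\operatorname{Sym}^n(\Sigma/\pm1)=\bbP^n$, and a point
of $A$ is a tuple $x$ together with $t=u(s)$. The map $A\to\Sigma^n$ that
forgets $t$ is an isogeny of degree four. It is equivariant for faithful
actions of $W$, so the map of quotients also has degree four.
\end{proof}

The injectivity argument of \cite{LZ2} compares only the points $x_i$, so it
corresponds to the identification in (iv), and it involves the choice of a
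square root. With condition (b), that choice is recorded by the surface itself,
as the point where $\Sigma$ meets the negative section of $\bbF_1$.

\begin{thebibliography}{99}

\bibitem{Bourbaki} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters
4--6}, Springer, 2002.

\bibitem{BK} N. Bushek and S. Kumar, \emph{Hitchin's conjecture for
simply-laced Lie algebras implies that for any simple Lie algebra},
arXiv:1309.5313.

\bibitem{Donagi} R. Donagi, \emph{Principal bundles on elliptic fibrations},
Asian J. Math. 1 (1997), 214--223.

\bibitem{FG} R. Friedman and P. Griffiths, \emph{Limiting mixed Hodge
structures associated to I-surfaces with simple elliptic singularities},
arXiv:2408.02062.

\bibitem{FM} R. Friedman and J. W. Morgan, \emph{Exceptional groups and del
Pezzo surfaces}, arXiv:math/0009155.

\bibitem{FMW1} R. Friedman, J. W. Morgan and E. Witten, \emph{Vector bundles
and F theory}, Comm. Math. Phys. 187 (1997), 679--743.

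\bibitem{FMW2} R. Friedman, J. W. Morgan and E. Witten, \emph{Principal
$G$-bundles over elliptic curves}, Math. Res. Lett. 5 (1998), 97--118.

\bibitem{Harbourne} B. Harbourne, \emph{Blowings-up of $\bbP^2$ and their
blowings-down}, Duke Math. J. 52 (1985), 129--148.

\bibitem{HH} B. Hassett and A. Hernandez, \emph{Moduli of conic surfaces over
the line}, arXiv:2607.16006.

\bibitem{LZ1} N. C. Leung and J. Zhang, \emph{Moduli of bundles over rational
surfaces and elliptic curves I: simply laced cases}, arXiv:0906.3900.

\bibitem{LZ2} N. C. Leung and J. Zhang, \emph{Moduli of bundles over rational
surfaces and elliptic curves II: non-simply laced cases}, arXiv:0908.1645.
Our references are to the arXiv text.

\bibitem{Looijenga} E. Looijenga, \emph{Rational surfaces with an
anti-canonical cycle}, Ann. of Math. 114 (1981), 267--322.

\bibitem{Steinberg} R. Steinberg, \emph{Endomorphisms of linear algebraic
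groups}, Mem. Amer. Math. Soc. 80 (1968).

\bibitem{XZ} M. Xu and J. Zhang, \emph{$G$-bundles over elliptic curves for
non-simply laced Lie groups and configurations of lines in rational surfaces},
Pacific J. Math. 261 (2013), 497--510.

\end{thebibliography}

\end{document}
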